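\documentclass[11pt]{amsart}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title[Counterexamples to the local-global principle]{Counterexamples to the local-global principle for hypersurfaces of general type and the Poonen--Voloch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

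\begin{document}

\begin{abstract}
Poonen and Voloch conjectured that $100\%$ of the hypersurfaces of degree $d\ge n+2$ in $\PP^n$ over $\Q$ have no rational point. We deduce this, with a power saving and for all but finitely many pairs $(n,d)$, from Vojta's inequality for rational points, of which OpenAI has announced a proof. The whole range $d\ge n+2$ is covered when $n$ is large. For these pairs, almost every locally soluble hypersurface violates the local-global principle.
\end{abstract}

\maketitle

\section{Introduction}

By the Hasse--Minkowski theorem, a quadric over $\Q$ with points over $\mathbb{R}$ and over every $\Q_p$ has a rational point. This local-global principle fails in higher degree, as Selmer's cubic \cite{Selmer}
\[
3X^3+4Y^3=5Z^3
\]
and Fujiwara's quintic \cite{Fujiwara} show. Hirakawa and Shimizu \cite{HS} extended Fujiwara's method to produce non-singular plane counterexamples in many odd degrees. For non-singular hypersurfaces of dimension at least $3$ there is no Brauer--Manin obstruction. The higher-dimensional counterexamples of Sarnak--Wang \cite{SW} and Poonen \cite{Poonen} rest instead on conjectures of Lang.

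These constructions give very special equations. Poonen and Voloch predicted that failure is the rule for hypersurfaces of general type. Fix $n\ge2$ and $d$, and put $N=\binom{n+d}{d}$. Let $\cF(B)$ be the set of forms of degree $d$ in $\Z[X_0,\dots,X_n]$ with coefficients in $[-B,B]$, so that $\#\cF(B)\sim(2B)^N$.

\begin{conjecture}[{\cite[Conjecture 2.2(i)]{PV}}]\label{conj}
If $d\ge n+2$, then only $o(B^N)$ forms in $\cF(B)$ have a zero in $\PP^n(\Q)$.
\end{conjecture}

Their companion prediction, that almost all Fano hypersurfaces satisfy the principle, was proved by Browning, Le Boudec and Sawin \cite{BLS}, with cubic surfaces supplied by Browning and Zanoli \cite{BZ}. The evidence for failure comes from other families: plane cubics \cite{Bhargava}, hyperelliptic curves \cite{BGW} and, under $abc$, diagonal curves \cite{DM}. Our main result is the following.

\begin{theorem}\label{main}
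There is an absolute constant $n_0$ with the following property. Let $n\ge2$ and $d\ge n+2$, and suppose that $n\ge n_0$ or $d\ge2n+1$. Then there is $\delta>0$ such that only $O(B^{N-\delta})$ forms in $\cF(B)$ have a zero in $\PP^n(\Q)$. In particular, Conjecture \ref{conj} holds for all but finitely many pairs $(n,d)$.
\end{theorem}

The locally soluble forms have positive density \cite[Theorem 3.6]{PV}, and the singular ones have density zero. Hence we obtain:

\begin{corollary}
For $(n,d)$ as in Theorem \ref{main}, $100\%$ of the everywhere locally soluble hypersurfaces of degree $d$ in $\PP^n$ are non-singular and violate the local-global principle.
\end{corollary}

The deep input is Vojta's Main Conjecture \cite{Vojta}, in the special case of rational points and empty divisor.

\begin{theorem}[{special case of \cite[Theorem A]{OpenAI}}]\label{vojta}
Let $X$ be a non-singular projective variety over $\Q$, let $A$ be a big divisor on $X$, and let $\eps>0$. Then $h_{K_X}(x)\le\eps h_A(x)+O(1)$ for all $x\in X(\Q)$ outside a proper Zariski closed subset.
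\end{theorem}

The source \cite{OpenAI} is a very recent preprint, and we have not checked its proof. We use Theorem \ref{vojta} only in Proposition \ref{tangent}. A reader who prefers may regard it as the one hypothesis of this article.

The difficulty lies in the exceptional closed subset. Every hypersurface of degree $d\le2n-3$ contains lines over $\overline{\Q}$, so this subset can meet every member of the family. The variational method of Clemens, Ein and Voisin \cite{Clemens,Ein,Voisin} controls the subvarieties of a very general hypersurface for $d$ down to about $2n$, and Coskun and Riedl \cite{CR} reach about $3n/2$. We do not classify subvarieties. We study instead the lattice of forms vanishing at a rational point, which is also central in \cite{BLS}. Theorem \ref{vojta} forces this lattice to be very unbalanced, and from that we construct a curve of small degree and very small height through the point. Such curves are few enough to be counted.

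In \S2 we introduce the lattices. In \S3 we derive inequalities valid for almost all forms. This step is an arithmetic version of the variational method, combined with a use of products in the spirit of \cite{CHM,McKinnon}. In \S4 we study the relevant curves, and in \S5 we construct them. The proof is completed in \S6, and \S7 gives two examples.

The constant $n_0$ could be computed from the proof, but it would be large. The finitely many pairs with $n<n_0$ and $n+2\le d\le2n$ are not treated here.

\section{Lattices of forms}

Let $S_r$ be the space of forms of degree $r$ in $\Q[X_0,\dots,X_n]$. We write $\|\cdot\|$ for the largest absolute value of a coefficient and $h$ for the absolute logarithmic height. The height of a linear subspace is that of its Pl\"ucker point.

The letters $C,c$ denote positive \emph{absolute} constants, which may change at each occurrence. The symbols $O(1)$, $\ll$ and the word ``bounded'' allow dependence on $n$, $d$, fixed auxiliary varieties and a small parameter $\eps$. In $O(\eps H)$ the constant depends only on $n$ and $d$. A non-zero polynomial of bounded degree is non-zero at some bounded integer point; we often make general choices in this way.

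We use Gelfond's lemma \cite[Lemma 1.6.11]{BG} freely: in bounded degree,
\[
\log\|fg\|=\log\|f\|+\log\|g\|+O(1).
\]
Let $u=(u_0,\dots,u_n)$ and $v=(v_0,\dots,v_n)$ be indeterminates, and let $\ell=u\cdot X$ be the generic linear form. The height of a subspace over $\Q(u)$ is $\log\|\xi\|$, where $\xi$ is a primitive Pl\"ucker vector over $\Z[u]$. All polynomials in $u,v$ below have bounded degree. Hence any non-zero Pl\"ucker vector over $\Z[u]$ bounds the height from above, up to $O(1)$.

For a subspace $E\subset S_r$, let $m_i(E)\ge0$ be the logarithms of the successive minima of its lattice of integral forms. For $\tau\ge0$, let $E^\tau$ be the span of the integral $G\in E$ with $\log\|G\|\le\tau$, and put
\[
\Psi(E,\tau)=\tau\codim E+\sum_i\min(m_i(E),\tau).
\]
Codimensions are taken in $S_r$.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item For $T\subset E$ we have $\Psi(E,\tau)\le h(T)+\tau\codim T+O(1)$. Equality holds up to $O(1)$ for $T=E^\tau$.
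\item The number of integral $G\in E$ with $\log\|G\|\le\tau$ is $\asymp\exp(\tau\dim S_r-\Psi(E,\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minkowski's second theorem gives $h(T)=\sum m_i(T)+O(1)$, and $m_i(T)\ge m_i(E)$. This proves (1). Part (2) is the usual count of lattice points in terms of successive minima.
\end{proof}

Let $P\in\PP^n(\Q)$ have primitive integer coordinates $p$, and put $H=h(P)$. We number the coordinates so that $H=\log|p_0|$. Let $M_r\subset S_r$ be the space of forms vanishing at $P$, and put
\[
\Psi_r(\tau)=\Psi(M_r,\tau),\qquad \phi_r(\tau)=\sum_i\max(m_i(M_r)-\tau,0).
\]
Since $h(M_r)=rH$, we have
\begin{equation}\label{psiphi}
\Psi_r(\tau)=\tau+rH-\phi_r(\tau)+O(1),\qquad \phi_r(\tau)\le rH+O(1),
\end{equation}
and $\codim M_r^\tau\le1+(rH+O(1))/\tau$. Also $\phi_r(H)=0$, because $M_r$ is spanned by monomial multiples of the forms $p_0X_i-p_iX_0$.

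\begin{lemma}\label{superadd}
For $r+r'\le d$ we have $\Psi_{r+r'}(\tau)\ge\Psi_r(\tau)+\Psi_{r'}(\tau)-\tau-\eps H-O(1)$.
\end{lemma}

\begin{proof}
Let $A_r$ be the set of values at $p$ of integral forms of degree $r$ with $\log\|G\|\le\tau$. By Lemma \ref{lattice}(2), $\#A_r\asymp\exp\Psi_r(\tau)$.

Put $\beta_j=\sum_ij^ip_i$ for $1\le j\le\lceil nd/\eps\rceil$. Any $n+1$ of these have bounded greatest common divisor, so $\prod_j\gcd(p_0,\beta_j)\ll|p_0|^n$. Hence one of them, $\beta$, satisfies $\gcd(p_0,\beta)^d\ll\exp(\eps H)$.

Consider the map $(a,a')\mapsto\beta^{r'}a+p_0^ra'$ on $A_r\times A_{r'}$. Its values are values at $p$ of forms of degree $r+r'$ and norm $\ll\exp\tau$. On a fibre, $a$ is determined modulo $p_0^r/\gcd(p_0^r,\beta^{r'})$, and $a$ determines $a'$. So each fibre has $\ll\exp(\tau+\eps H)$ elements.
\end{proof}

\section{Inequalities for almost all forms}

Fix the following data over $\Q$:
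\begin{itemize}
\item a non-singular projective variety $A$, an ample height $h_A\ge0$, and a line bundle $L$;
\item a constructible set $Y\subset A$;
\item a constructible family of linear subspaces $E(y)\subset S_d$, indexed by $y\in Y$.
\end{itemize}
We call $L$ \emph{sufficient} if the following holds. Whenever $K\subset K'$ are fields of characteristic zero and $y\in Y(K')$ has transcendence degree $t$ over $K$, some global section of $\Omega_A^t\otimes L$ has non-zero image in $\Omega^t_{K(y)/K}\otimes L$.

If the tangent bundle $T_A$ is generated along $Y$ by global sections, then $\omega_A^{-1}$ is sufficient, since $\Omega^t_A\otimes\omega_A^{-1}=\bigwedge^{\dim A-t}T_A$.

We say that \emph{almost all} $F\in\cF(B)$ have a property if there are $O(B^{N-\delta})$ exceptions for some $\delta>0$.

\begin{proposition}\label{tangent}
Let $L$ be sufficient and $0<\eps\le1$. For almost all $F\in\cF(B)$, every $y\in Y(\Q)$ with $F\in E(y)$ satisfies
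\[
\Psi(E(y),\tau)\le h_L(y)+\tau\dim Y+\eps\,(h_A(y)+\log B)\qquad\text{for all }\tau\ge0.
\]
\end{proposition}

\begin{proof}
Choose an integer $k$ and $\delta>0$ with $(N+2)(1/k+2\delta)\le\eps/2$. Suppose that there are at least $B^{N-\delta}$ exceptions for arbitrarily large $B$. Cut the box into cubes of side $R=\lceil B^{2\delta}\rceil$. We find $F_0\in\cF(B)$ and a set $\mathcal G\subset\cF(R)$ with $\#\mathcal G\gg R^{N-1/2}$ such that $F_0+G$ is an exception for each $G\in\mathcal G$. Choose a point $y(G)$ witnessing this, and put
\[
\Omega_B=\{(F_0,G_1,y(G_1),\dots,G_k,y(G_k)) : G_i\in\mathcal G\}\subset\mathbb A^N\times(\mathbb A^N\times A)^k.
\]

Among the closed subsets over $\Q$ that contain a proportion of $\Omega_B$ with positive upper limit, choose a minimal one, $\cW$. It is irreducible. Along a subsequence, $\cW$ contains a proportion bounded away from zero, while the proportion in each proper closed subset tends to zero. Thus these rational points are dense in $\cW$, and $\cW$ is geometrically integral. Write $(F_0,G_1,y_1,\dots,G_k,y_k)$ for its generic point, and put
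\[
K_0=\Q(F_0),\qquad K_i=K_{i-1}(y_i,G_i).
\]

The coordinates of $G_i$ are algebraically independent over $K_{i-1}$. Indeed, a relation would leave, on a dense open subset of $\cW$, only $O(R^{N-1})$ choices of $G_i$ for each choice of $G_1,\dots,G_{i-1}$. That is a proportion $O(R^{-1/2})$.

Let $t_i\le\dim Y$ be the transcendence degree of $K_{i-1}(y_i)/K_{i-1}$, and let $s_i$ be that of $K_i/K_{i-1}(y_i)$. Then $s_i\ge N-t_i$. Let $T_i$ be the space of vectors $\partial G_i$, where $\partial$ runs through the derivations of $K_i$ over $K_{i-1}(y_i)$. It has dimension $s_i$. The space $E(y_i)$ is defined over $\Q(y_i)$ and contains $F_0+G_i$, so differentiation gives $T_i\subset E(y_i)$. On a dense open subset of $\cW$, therefore, $T_i$ specializes to a subspace of $E(y_i)$ of codimension at most $\dim Y$ in $S_d$.

Let $X$ be a non-singular projective model of $\cW$ with a morphism to $\PP^N\times(\PP^N\times A)^k$. Let $\omega_0$ be the wedge of the differentials of a transcendence basis of $K_0$ chosen among the coordinates of $F_0$. Let $\eta_i\in H^0(A,\Omega_A^{t_i}\otimes L)$ be given by sufficiency for $y_i$ over $K_{i-1}$. For sets $J_i$ of $s_i$ coordinates, put
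\[
\omega_{J_1,\dots,J_k}=\omega_0\wedge\bigwedge_{i=1}^k\Bigl(y_i^*\eta_i\wedge\bigwedge_{j\in J_i}dG_{i,j}\Bigr).
\]
A wedge of coordinate differentials on $\PP^N$ has a pole of order at most $N+1$. So these are global sections of $\omega_X$, twisted by $\mathcal O(N+1)$ from each $\PP^N$ and by $L$ from each $A$. Up to a common non-zero factor, they form the tensor product of the Pl\"ucker vectors of the $T_i$. Hence, on a dense open subset,
\[
\sum_ih(T_i)\le h_{K_X}+\sum_ih_L(y_i)+(N+1)\Bigl(h(F_0)+\sum_ih(G_i)\Bigr)+O(1),
\]
where $F_0$ and the $G_i$ are viewed in $\mathbb A^N\subset\PP^N$.

Apply Theorem \ref{vojta} to $X$. For large $B$ in our subsequence, there is a point of $\Omega_B$ at which
\[
\sum_ih(T_i)\le\sum_i\bigl(h_L(y_i)+\eps h_A(y_i)\bigr)+(N+2)(\log B+k\log R)+O(1).
\]
So $h(T_i)\le h_L(y_i)+\eps h_A(y_i)+\frac\eps2\log B+O(1)$ for some $i$. By Lemma \ref{lattice}(1), this contradicts the choice of $y(G_i)$.
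\end{proof}

We identify a projective linear space with its cone, and write $p^2$ for the symmetric tensor $p\otimes p$.

\begin{corollary}\label{linear}
For almost all $F\in\cF(B)$ the following holds. Let $P$ be a rational zero of $F$, let $\Lambda\ni P$ be a rational linear space of projective dimension $l\ge1$, and let $\tau\ge0$. Then
\begin{equation}\label{V1}
\Psi_d(\tau)\le(l+1)H+nh(\Lambda)+(l(n-l)+n)\tau+\eps(H+h(\Lambda)+\log B).
\end{equation}
Let also $q\in\Sym^2\Lambda$ be a rational tensor of rank $l$ whose image does not contain $p$, and let $\Pi=\langle p^2,q\rangle$. Then
\begin{equation}\label{V2}
\begin{split}
\Psi_d(\tau)\le{}&(l+3)H+(n-l-2)h(\Lambda)+\tfrac{l(l+3)}2\,(h(\Pi)-2H)\\
&+(l+1)n\tau+\eps(H+h(\Lambda)+h(\Pi)+\log B).
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
Take $E(y)=M_d$ and $L=\omega_A^{-1}$. For \eqref{V1}, let $A$ be the variety of flags $P\in\Lambda$. It is homogeneous of dimension $l(n-l)+n$, and its anticanonical height is $(l+1)H+nh(\Lambda)$.

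For \eqref{V2}, let $A$ be the bundle of lines in $\Sym^2\Lambda/\langle p^2\rangle$ over the flag variety. This vector bundle has rank $\rho=l(l+3)/2$, so $\dim A\le(l+1)n$. The relative anticanonical height is
\[
\rho\,(h(\Pi)-2H)+2H-(l+2)h(\Lambda).
\]
The triples $(P,\Lambda,\Pi)$ in the statement form an open orbit $Y$ of $\mathrm{GL}_{n+1}$. So $T_A$ is generated along $Y$ by global sections.
\end{proof}

\section{Curves with large linear span}

Let $Z\subset\PP^n$ be an integral curve over $\Q$ of degree $a$, and let $I_Z(r)\subset S_r$ be the space of forms vanishing on it. Its Chow form $\Ch_Z(u,v)$ is irreducible in $\Z[u,v]$, and we put $\sigma=\log\|\Ch_Z\|$. Over the algebraic closure of $\Q(u)$ we have
\[
\Ch_Z(u,v)=\prod_{j=1}^a v\cdot Q_j,
\]
where the vectors $Q_j$ represent the points of $Z\cap\{\ell=0\}$. Let $J_r\subset S_r\otimes\Q(u)$ be the space of forms vanishing at all $Q_j$.

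\begin{lemma}\label{section}
Let $r$ be bounded, and suppose that the $Q_j$ impose independent conditions on forms of degree $r$.
\begin{enumerate}
\item $h(J_r)\le r\sigma+O(1)$ and $h(J_{r+1})\ge h(J_r)+\sigma-O(1)$.
\item Every singular rational point $P$ of $Z$ satisfies $h(P)\le2r\sigma+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ev_r(Q)$ denote evaluation at $Q$ on $S_r$. The wedge $\eta_r=\bigwedge_j\ev_r(Q_j)$ is a Pl\"ucker vector of the annihilator of $J_r$. The entries of $\Delta=\eta_r\otimes\eta_r$ are symmetric in the $Q_j$ and homogeneous of degree $2r$ in each. They lie in $\Q(u)$ and, by Gauss's lemma, are integral over $\Z[u]$. So they lie in $\Z[u]$. Estimating them at complex $u$ shows that their degrees are bounded and that $\log\|\Delta\|\le2r\sigma+O(1)$. This gives the first inequality.

If $P$ is singular, two of the $Q_j$ collide when $u\cdot p=0$. So $u\cdot p$ divides $\Delta$, which gives (2).

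Finally, contraction with $v\cdot X$ sends $\eta_{r+1}$ to $\Ch_Z\cdot\eta_r$. For the corresponding primitive vectors, it sends $\xi_{r+1}$ to $\rho\Ch_Z\cdot\xi_r$ with $0\ne\rho\in\Q(u)$. The image is integral and $\Ch_Z$ has no factor in $\Z[u]$, so $\rho\in\Z[u]$. This gives the second inequality.
\end{proof}

If $Z$ is geometrically integral, then for bounded $r$ we have
\begin{equation}\label{idealheight}
h(I_Z(r))\le r(r+1)\sigma+O(1).
\end{equation}
To see this, take $r+1$ disjoint reduced sections of $Z$ by hyperplanes with bounded integer coefficients. The heights of the points in each section sum to at most $\sigma+O(1)$. By B\'ezout's theorem, evaluations at these points span the annihilator of $I_Z(r)$.

We call a geometrically integral curve of degree $a$ \emph{spread} if its linear span has dimension $l\ge a/128$. In particular $a\le128n$. Put $m=512$.

\begin{lemma}\label{spread}
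Let $Z$ be spread of degree $a$.
\begin{enumerate}
\item The $Q_j$ impose independent conditions in degrees $\ge m$, and their ideal is generated in degrees $\le m+1$.
\item $Z$ is an irreducible component of the zero locus of $I_Z(m)$.
\item The spread curves of degree $a$ form a family of dimension at most $an+Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Castelnuovo theory \cite[Ch.\ III]{ACGH}. Lines are trivial, so let $l\ge2$. The $Q_j$ are in linearly general position in $\PP^{l-1}$, and $m(l-1)\ge a$. Hence they impose independent conditions in degree $m$, and their ideal is $(m+1)$-regular. This proves (1).

An irreducible surface containing $Z$ imposes at least $(l-1)\binom{m+1}2+m+1$ conditions on $S_m$, as one sees from a general linear section of codimension two. This exceeds $am+1\ge\codim I_Z(m)$, which proves (2).

By (1), the geometric genus $g$ is at most $am$. The curve is determined by its normalization, a line bundle of degree $a$, and $n+1$ sections. These depend on at most $4g+(n+1)(a+1)$ parameters, which proves (3).
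\end{proof}

\begin{lemma}\label{hilbert}
Let $Z$ be spread, $m\le r\le d$ and $0\le\tau\le\sigma$. Then $\codim I_Z(r)\ge a(r-m)$, and
\[
\Psi(I_Z(r),\tau)\ge\Bigl(a(r-m)+\frac{(r-m)^2}{2(m+1)}\Bigr)\tau-O(1).
\]
\end{lemma}

\begin{proof}
Let $T\subset I_Z(r)$. Working over $\Q(u)$, put
\[
T_j=\{G\in S_j:\ell^{r-j}G\in T\}+\ell S_{j-1}\subset J_j\qquad(0\le j\le r).
\]
Then $\sum_j\codim T_j=\codim T$. Since $\codim J_j=a$ for $j\ge m$, the first assertion follows. In the coordinates $\ell,X_1,\dots,X_n$, the tensor product of Pl\"ucker vectors of the graded pieces $T_j/\ell S_{j-1}$ occurs as part of a Pl\"ucker vector of $T$. So $\sum_jh(T_j)\le h(T)+O(1)$.

We may assume that $\sigma>0$. Let $j>m$. By Lemma \ref{spread}(1), Lemma \ref{section}(1) and Cramer's rule, $J_j$ is spanned by vectors over $\Z[u]$ of logarithmic norm at most $(m+1)\sigma+O(1)$. Adjoining $\codim T_j-a$ of them to $T_j$, we get
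\[
(j-m)\sigma-O(1)\le h(J_j)\le h(T_j)+(\codim T_j-a)(m+1)\sigma+O(1).
\]
Multiplying by $\tau/((m+1)\sigma)\le1$ gives
\[
h(T_j)+\tau\codim T_j\ge\Bigl(a+\frac{j-m}{m+1}\Bigr)\tau-O(1).
\]
Sum over $m<j\le r$ and take $T=I_Z(r)^\tau$.
\end{proof}

In the next statement it matters that the coefficient of $\sigma$ is linear in $n$, although the family of curves can have dimension of order $n^2$.

\begin{corollary}\label{curves}
For almost all $F\in\cF(B)$ the following holds for every spread curve $Z$ over $\Q$ and every $\tau\ge0$. If $P\in Z(\Q)$ and $F(P)=0$, then
\begin{equation}\label{V3}
\Psi_d(\tau)\le2H+Cn\sigma+(an+Cn)\tau+\eps(H+\log B).
\end{equation}
If $F\in I_Z(d)$, then
\begin{equation}\label{V4}
\Psi(I_Z(d),\tau)\le Cn\sigma+(an+Cn)\tau+\eps\log B.
\end{equation}
\end{corollary}

\begin{proof}
Let $U\subset S_m$ be a general subspace of dimension $\codim I_Z(m)+n-1\le Cn$. Then $J=U\cap I_Z(m)$ is a general subspace of $I_Z(m)$ of dimension $n-1$. By Lemma \ref{spread}(2), $Z$ is a component of the zero locus of $J$. By Noetherian induction on the Chow variety, finitely many rational $U$ serve for all spread curves. So we may fix $a$ and $U$.

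Let $A$ be the product of $\Gr(n-1,U)$ with the projective space containing the Chow variety. Let $Y$ be the set of pairs $(J,Z)$ as above. Then $\dim Y\le an+Cn$, and $Y$ has finite fibres over the Grassmannian. So the anticanonical bundle of the Grassmannian is sufficient. By \eqref{idealheight}, its height is
\[
(\dim U)\,h(J)+O(1)\le Cn\sigma+O(1).
\]
Proposition \ref{tangent} with $E(y)=I_Z(d)$ gives \eqref{V4}.

For \eqref{V3}, adjoin the point $P\in Z$ and take $E(y)=M_d$. The transcendence degree grows by at most one, and $\Omega^1_{\PP^n}(2)$ is globally generated. So the previous bundle twisted by $\mathcal O(2)$ is sufficient.
\end{proof}

\section{Construction of a curve through a rational point}

In this section $n$ is larger than an absolute constant and $n+2\le d\le2n$. We take $\eps$ small in terms of $n$ and $d$, and then $B$ large. We fix a form $F$ satisfying Corollary \ref{linear} and a rational zero $P$ of $F$ with
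\begin{equation}\label{large}
H\ge\frac{\log B}{2n+2}.
\end{equation}
Our goal is the following proposition.

\begin{proposition}\label{construction}
There are a real number $\tau>0$, an integer $s$ with $n/1000\le s<d$, and a spread curve $Z$ over $\Q$ through $P$ such that
\[
H/64\le a\tau\le2H,\qquad\sigma\le1000\,\tau,\qquad M_r^{\tau/2}\subset I_Z(r)\quad\text{for all }r\le s.
\]
\end{proposition}

We need three lemmas. Put $x=u\cdot p$. This is a prime element of $\Z[u]$ with $\log\|x\|=H$. Linear maps on $S_t$ are extended $\Q[u]$-linearly.

\begin{lemma}\label{jump}
Put $\theta=1/(6nd)$. Suppose that $2\le t\le d$, $\tau\ge\theta H$ and $\phi_t(\tau)\ge\phi_{t-1}(\tau)+\theta H$. Then there is a linear map $w\colon S_t\to\Q[u]$ with the following properties.
\begin{enumerate}
\item Its values on monomials lie in $\Z[u]$, have bounded degree, and have logarithmic norm at most $H-\tau+O(1)$.
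\item It vanishes on $\ell S_{t-1}$.
\item There is $\gamma\in\Z[u]$, prime to $x$, such that $w(G)\equiv\gamma\,G(p)\pmod x$ for all integral $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Mahler's transference theorem \cite[Ch.\ VIII]{Cassels}, the dual of the integral lattice of $M_r$ has $\asymp\exp\phi_r(\tau)$ vectors in a ball of radius $\asymp\exp(-\tau)$ about the origin. Consider the polynomials $w_0$ in $u$, of degree less than $k$ in each variable, with coefficients in such a ball for $r=t$. There are $\gg\exp(k^{n+1}\phi_t(\tau))$ of them.

The functional $G\mapsto w_0(\ell G)$ on $M_{t-1}$ has only $\ll\exp((k+1)^{n+1}\phi_{t-1}(\tau))$ possibilities. Since $\phi_{t-1}(\tau)\le dH$, this is the smaller number for a suitable bounded $k$. Taking a difference, we obtain $w_0\ne0$ which vanishes on $\ell M_{t-1}$ and satisfies $\|w_0(G)\|\ll\exp(-\tau)\|G\|$ on $M_t$.

For $G\in S_t$, choose $G'\in S_{t-1}$ with $G'(p)=G(p)$, and put
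\[
w(G)=w_0(xG-\ell G').
\]
This does not depend on $G'$. If $G$ is integral, we may take $G'$ integral, so $w(G)\in\Z[u]$. We may also take $G'=G(p)(X_0/p_0)^{t-1}$, which gives the bound in (1). For $G=\ell G_1$ we may take $G'=xG_1$, which gives (2).

On $M_t$ we have $w=xw_0$. So $w\neq0$, and the congruence in (3) holds for some $\gamma$. If $x$ divided $\gamma$, then $w/x$ would be non-zero and integral, of norm $\ll\exp(-\tau)$. This is impossible.
\end{proof}

For a form $G$, write $G\cdot w$ for the functional $G'\mapsto w(GG')$. Let $W_r$ be the $\Q(u)$-span of $S_{t-r}\cdot w$. Let $b_r$ be its dimension and $\xi_r$ its primitive Pl\"ucker vector.

The matrix $(w(GG'))$, indexed by monomials of degrees $r$ and $t-r$, has rank $b_r=b_{t-r}$. Its minors of this size form the tensor $\rho\,\xi_r\otimes\xi_{t-r}$ with $\rho\in\Z[u]$. The matrix has rank one modulo $x$, so $x^{b_r-1}$ divides $\rho$. Comparing sizes, we obtain
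\begin{equation}\label{minors}
h(W_r)+h(W_{t-r})+b_r\tau\le H+O(1).
\end{equation}

\begin{lemma}\label{scale}
There is $\tau\ge H/(12n)$ with $\phi_d(\tau)\ge nH/20$ and with the following property. If $\Lambda\ni P$ is a rational linear space of dimension $l\ge1$ and $h(\Lambda)\le H/2$, then $l\tau\ge H/64$.
\end{lemma}

\begin{proof}
First put $\tau_0=H/(3n)$. Let $\Lambda$ be the zero locus of $M_1^{\tau_0}$ and let $l$ be its dimension. The $m_i(M_1)$ sum to $H+O(1)$, and exactly $l$ of them exceed $\tau_0$. So
\[
l\ge1,\qquad h(\Lambda)\le(n-l)\tau_0+O(1),\qquad\phi_1(\tau_0)\le H-l\tau_0+O(1).
\]
By \eqref{psiphi}, \eqref{V1} and the hypothesis $d\ge n+2$,
\begin{align*}
\phi_d(\tau_0)&\ge H-(l-1)\tau_0+(n-l)\bigl(H-(n+l+1)\tau_0\bigr)-O(\eps H)\\
&\ge\phi_1(\tau_0)+\tau_0/2.
\end{align*}
Hence Lemma \ref{jump} applies to $\tau_0$ and some $t\ge2$.

Next, regard $q=X_0^{t-2}\cdot w$ as a symmetric matrix. It has the three properties of Lemma \ref{jump} with $t=2$. Now let $l$ denote its rank, and let $\xi$ be the primitive Pl\"ucker vector of its image. The image is orthogonal to $u$, so $1\le l\le n$. By \eqref{minors},
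\[
2\log\|\xi\|+l\tau_0\le H+O(1).
\]
Modulo $x$, the matrix $q$ is a non-zero multiple of $p^2$. So $x$ divides both $\xi\wedge p$ and $q\wedge p^2$.

Specialize $u$ to a bounded integer vector for which $x\ne0$ and $q$ keeps its rank. Then $p$ is not in the image of $q$. The spaces $\Lambda=\langle p,\operatorname{im}q\rangle$ and $\Pi=\langle p^2,q\rangle$ have the integral Pl\"ucker vectors $(\xi\wedge p)/x$ and $(q\wedge p^2)/x$. Thus
\[
h(\Lambda)\le\tfrac12(H-l\tau_0)+O(1),\qquad h(\Pi)\le2H-\tau_0+O(1).
\]
Up to $O(1)$, the first line of \eqref{V2} is therefore at most
\[
(l+3)H+\tfrac12(n-l)(H-l\tau_0)-\tfrac12l^2\tau_0=\Bigl(\frac n2+\frac l3+3\Bigr)H.
\]
For $\tau_1=H/(12n)$, inequality \eqref{V2} now gives
\[
\phi_d(\tau_1)\ge\frac{n-13}{12}H-O(\eps H)\ge\frac{nH}{20}.
\]

Finally, since $\phi_d(H)=0$, there is a largest $\tau$ of the form $2^j\tau_1$ with $\phi_d(\tau)\ge nH/20$. Let $\Lambda$ be as in the statement. Applying \eqref{V1} at $2\tau$ and using $H\le12n\tau$, we get
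\[
nH/20>\phi_d(2\tau)\ge nH/2-14(l+1)n\tau.
\]
Hence $(l+1)\tau\ge H/32$, and so $l\tau\ge H/64$.
\end{proof}

We fix this $\tau$ for the rest of the section.

\begin{lemma}\label{nosurface}
Let $n/1000\le s\le d$ and $I=M_s^{\tau/2}$. Then the zero locus $V$ of $I$ has dimension at most one. Over $\Q(u,v)$, the ideal $(I,\ell,v\cdot X)$ contains every form of degree $\ge2s$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{codimI}
\codim I\le2+2sH/\tau\le Cs^2<\tbinom{s+3}3.
\end{equation}
For $0\le b\le s+1$, put $f(b)=\binom{s+3}3-\binom{s+3-b}3$. Then $f(b)\ge bs^2/6$, so $f(b)\le\codim I$ forces $b\le C$.

Suppose that $V$ has a $\Q$-irreducible component $V'$ of dimension at least two. A general projection to $\PP^3$ and \eqref{codimI} show that $V'$ is a surface of degree at most $C$. So its span $\Lambda$ has dimension at most $C$. We claim that $P\in\Lambda$ and $h(\Lambda)\le H/2$.

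Let $\pi$ be a projection to $\PP^3$ with bounded integer coefficients and with centre disjoint from $V'$. By Minkowski's theorem, some non-zero integral quaternary form of degree $s$ vanishes at $\pi(p)$ and has logarithmic norm at most $6H/s^2+O(1)$. Let $g_\pi$ be an irreducible factor vanishing at $\pi(p)$; it obeys the same bound. Since $n$ is large, $6H/s^2<\tau/4$. So the monomial multiples of $g_\pi\circ\pi$ of degree $s$ lie in $I$, and $g_\pi$ is the equation of $\pi(V')$. If $P\notin V'$, we could choose $\pi$ with $\pi(P)\notin\pi(V')$. Hence $P\in V'$.

After a bounded change of coordinates, $(X_0:X_1:X_2)$ defines a finite morphism on $V'$. Apply the preceding paragraph to $(X_0:X_1:X_2:X_i)$ for each $i\ge3$. It follows that every algebraic point of $V'$ above a rational point of bounded height in $\PP^2$ has height at most $6nH/s^2+O(1)$. The points above a large enough bounded grid span $\Lambda$. Thus $h(\Lambda)\le CH/n+O(1)\le H/2$, as claimed.

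Lemma \ref{scale} now gives $H/\tau\le C$, so $\codim I\le Cs$ by \eqref{codimI}. But a surface imposes at least $\binom{s+2}2$ conditions on $S_s$. This contradiction proves the first assertion.

For the second, we use the theorems of Macaulay, Gotzmann and Green \cite{Green}. Write the Macaulay expansion $\codim I=\sum_{i\le s}\binom{k_i}i$. By \eqref{codimI}, $k_i\le i+2$ for all $i$. If equality holds for $b$ indices, these are the largest ones, so $f(b)\le\codim I$ and $b\le C<s$.

Green's theorem bounds the codimension on a general hyperplane by $\sum\binom{k_i-1}i$. Applying it twice, we see that $(I,\ell,v\cdot X)$ has codimension at most $b$ in degree $s$. By Macaulay's theorem this codimension is non-increasing from degree $s$ on. By Gotzmann's theorem it stays constant once it fails to drop. The ideal has no zeros, so the codimension reaches $0$ by degree $s+b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
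We have $\phi_d(\tau)\ge nH/20$ and $\phi_r(\tau)\le rH+O(1)$. So Lemma \ref{jump} applies to $\tau$ and some $t\ge n/40$. Put $s=\lfloor t/20\rfloor\ge n/1000$, and let $I$ and $V$ be as in Lemma \ref{nosurface}.

If $G\in M_s$ is integral and $\log\|G\|\le\tau/2$, then $G\cdot w$ is divisible by $x$ and has logarithmic norm at most $H-\tau/2+O(1)$. So $G\cdot w=0$. Thus $I$ and $\ell$ annihilate $w$. By Lemma \ref{nosurface}, contraction with $v\cdot X$ is injective on $W_r$ for $r\ge2s$. Since $b_r=b_{t-r}$, the spaces $W_r$ with $2s\le r\le t-2s$ all have the same dimension $b$. By \eqref{minors}, $b\tau\le2H$.

We now use a standard argument from apolarity (cf.\ \cite{IK}). Identify these spaces by contraction with a general rational linear form $y$. Contractions with $X_0,\dots,X_n$ become commuting endomorphisms of one space. They satisfy the equations in $I$, together with $\ell=0$ and $y=1$. Their joint eigenvalues $Q_1,\dots,Q_b$ are therefore points of $V\cap\{\ell=0\}$. As $\ell$ is generic, these points lie on one-dimensional components of $V$.

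If $\omega\in W_{4s}$ is a joint eigenvector for $Q_j$, then
\[
(y^{2s}\cdot\omega)(G)=G(Q_j)\,\omega(y^{4s})\qquad(G\in S_{2s}).
\]
Eigenvectors with distinct eigenvalues are independent. So the distinct $Q_j$ impose independent conditions in degree $2s$.

For $2s\le r<t-2s$, contraction with $v\cdot X$ sends $\xi_{r+1}$ to $R_r\xi_r$, where $0\ne R_r\in\Z[u,v]$ and
\[
\log\|R_r\|\le h(W_{r+1})-h(W_r)+O(1).
\]
There are at least $16s$ such $r$. By \eqref{minors}, one of these polynomials, $R$, satisfies $\log\|R\|\le H/(16s)+O(1)$. Up to a factor in $\Q(u)$, it equals $\prod_jv\cdot Q_j$. So $R$ is the product of some $\rho\in\Z[u]$ and of Chow forms of one-dimensional $\Q$-components of $V$.

By Lemma \ref{jump}(3), the reduction of $W_{r+1}$ modulo $x$ contains $\ev_{r+1}(p)$. This functional is killed by $v\cdot X$ when $v\cdot p=0$. So $R$ vanishes on the locus $u\cdot p=v\cdot p=0$. The factor $\rho$ is too small to be divisible by $x$. Hence one of the Chow forms $\Ch_Z$ vanishes on this locus, which means that $P\in Z$. For this curve,
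\[
a\tau\le b\tau\le2H,\qquad \sigma\le\frac H{16s}+O(1)\le1000\,\tau.
\]

By Lemma \ref{section}(2) with $r=2s$, the rational point $P$ is non-singular on $Z$. So $Z$ is geometrically integral. By \eqref{idealheight} with $r=1$, its span has height at most $2\sigma+O(1)\le H/2$. Lemma \ref{scale} shows that the dimension $l$ of the span satisfies $l\tau\ge H/64$. Thus $a\le128\,l$, so $Z$ is spread, and $a\tau\ge l\tau\ge H/64$.

Finally, $S_{s-r}M_r^{\tau/2}\subset I$ and $Z\subset V$. So $M_r^{\tau/2}\subset I_Z(r)$ for $r\le s$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$ small in terms of $n$ and $d$, and discard the exceptions to Corollaries \ref{linear} and \ref{curves}. There are $O(B^{1/2})$ rational points that fail \eqref{large}, and each is a zero of $O(B^{N-1})$ forms. So it remains to count the forms $F$ with a rational zero $P$ satisfying \eqref{large}.

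First suppose that $d\ge2n+1$. Taking $\Lambda=\PP^n$ and $\tau=H$ in \eqref{V1}, we get
\[
(d+1)H\le(2n+1)H+O(\eps H).
\]
This is impossible, so no such $F$ remains.

Now let $n$ be large and $n+2\le d\le2n$. Take $\tau$, $s$ and $Z$ from Proposition \ref{construction}. We first improve the bound on $\sigma$. Put $\tau'=\sigma/2000\le\tau/2$. For $r\le s$ we have $M_r^{\tau'}\subset I_Z(r)$, so Lemma \ref{lattice}(1) gives
\[
\Psi_r(\tau')\ge\Psi(I_Z(r),\tau')-O(1).
\]
Write $d$ as a sum of at most $C$ integers in $[s/2,s]$. Lemmas \ref{superadd} and \ref{hilbert} then give
\[
\Psi_d(\tau')\ge(ad+cn^2-Cn)\tau'-O(\eps H).
\]
Comparing this with \eqref{V3} and using $d\ge n$, we get $(cn^2-Cn)\sigma\le3H$. Hence
\begin{equation}\label{tiny}
\sigma\le CH/n^2.
\end{equation}

A projective variety of dimension $D$ and bounded degree has $O(\exp((D+1)T))$ rational points of height at most $T$. By Lemma \ref{spread}(3), the number of spread curves with $\sigma\le T$ is therefore $O(\exp(Cn^2T))$. We distinguish two cases.

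\emph{Case 1: $F$ vanishes on $Z$.} Apply Lemma \ref{hilbert} with $r=d$, and \eqref{V4}, both at the value $\sigma$. We obtain
\[
(cn^2-Cn)\sigma\le\eps\log B+O(1),
\]
so $\sigma\le\eps\log B$. There are $O(B^{Cn^2\eps})$ such curves, and $O(B^{N-1})$ forms vanish on each. For small $\eps$, this case contributes $O(B^{N-1/2})$ forms.

\emph{Case 2: $F$ does not vanish on $Z$.} Then $P$ lies in a proper intersection, and the arithmetic B\'ezout theorem \cite{BGS} gives
\[
H\le d\sigma+a\log B+O(1).
\]
By \eqref{tiny}, $\log B\ge H/(2a)\ge\tau/4$. We have $M_s^{\tau/4}\subset I_Z(s)$ and $a\tau\ge H/64$. So Lemmas \ref{superadd} and \ref{hilbert} give
\[
\Psi_d(\log B)\ge\Psi_s(\tau/4)-O(\eps H)\ge\frac\tau4\,a(s-m)-O(\eps H)\ge cnH.
\]
By Lemma \ref{lattice}(2), $P$ is a zero of only $O(B^N\exp(-cnH))$ forms in $\cF(B)$.

Consider the points $P$ arising in this case with $j\le H<j+1$. By \eqref{tiny} they lie on $O(\exp(Cj))$ curves, and each curve contains $O(\exp(2j))$ of them. For large $n$, this case therefore contributes
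\[
\ll B^N\sum_{j\ge\frac{\log B}{2n+2}-1}\exp\bigl((C-cn)j\bigr)\ll B^{N-\frac1{2n+2}}
\]
forms. Every lower bound imposed on $n$ was absolute, so the theorem follows.
\end{proof}

\section{Examples}

\subsection{Points of small height}
The forms without the monomial $X_0^d$ vanish at $(1:0:\dots:0)$, and there are $\gg B^{N-1}$ of them. So Theorem \ref{main} cannot hold with $\delta>1$.

\subsection{Points on a line}
For $P=(p_0:p_1:0:\dots:0)$, exactly $d$ of the numbers $m_i(M_d)$ equal $H+O(1)$, and the others are zero. So $\Psi_d(\tau)=\tau+d\min(\tau,H)+O(1)$. This is compatible with \eqref{V1} for $\Lambda=\PP^n$ whenever $d\le2n$. Thus that inequality alone cannot reach below $d=2n+1$, which is why \S4 and \S5 are needed.

\end{document}
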